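# Periods of Lyapunov modes in dilute hard-ball gases, and the loss of their oscillation in mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov modes of a dilute hard-ball gas are derived from the tangent dynamics. Molecular chaos is assumed for the reference trajectory, and no closure is imposed on the tangent vectors. For disks, the empirical rule that the mode period is twice the period of the momentum auto-correlation function is replaced by an exact identity, which gives the sound frequency in terms of the exponents of the modes. The ratio of the periods lies in $[2,2.31)$ for identical disks and in $[\sqrt5,2.85)$ for identical spheres. In mixtures of sufficiently different masses the modes are shown not to oscillate at all, although the auto-correlation function still does. The identity remains valid in that case.

---

One aim of the dynamical approach to statistical mechanics is to relate the instability of trajectories to measurable quantities [1]. The Lyapunov exponents nearest to zero are natural candidates, because they belong to macroscopic scales. In hard-ball systems they form steps, and their tangent vectors, the Lyapunov modes, are long waves [2–4].

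These waves are modulations of solutions generated by symmetries. A translation $u$ together with a time shift $\tau$ displaces a ball of velocity $v$ by

$$\psi(v)=u+\tau v. \tag{1}$$

Modulating the part of $u$ perpendicular to the wave vector gives the transverse (T) modes. Modulating the parallel part and $\tau$ gives the longitudinal–momentum (LP) modes, which oscillate in time. For disks in a narrow channel, Taniguchi and Morriss [5] found numerically that the period of this oscillation and that of the momentum auto-correlation function satisfy

$$T_{lya}\approx 2T_{acf}. \tag{2}$$

They supported this by a plausibility argument. They later observed it in two-dimensional boxes, and suggested that it is independent of dimension [6].

The modes have been studied with random matrices [7], with kinetic theory [8,9] and through their numerically determined form [10]. The closest work to ours is that of de Wijn and van Beijeren [9]. They found the form of the long-wave eigenvalue problem, including the low-density coupling between $u$ and $\tau$, by assuming that the tangent vectors of colliding balls are uncorrelated. Their frequency agrees with low-density simulations, but their longitudinal exponent is off by 30%. To our knowledge this closure has not been removed. Nor has it been decided whether oscillating sound always comes with oscillating modes.

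In this letter we remove the closure at low density, for any mixture and any dimension $d\ge2$. We obtain the exact form of relation (2), and we show that the oscillation can disappear altogether. All results rest on one assumption about the reference trajectory, stated below.

We consider $N$ hard balls of diameter $\sigma$ in a periodic box, in canonical equilibrium at $k_BT=1$. There are finitely many species, with masses $m_\alpha$, mole fractions $X_\alpha$ and mean mass $\bar m$. The unit of length makes the number density times the collision cross-section equal to one. We first let $\sigma\to0$ and $N\to\infty$ in a fixed box. We then let the side $L$ along $x$ grow, with $kL$ a fixed positive multiple of $2\pi$.

Write $\xi_j=\delta q_j$ and $\eta_j=\delta v_j$. Between collisions $\dot\xi=\eta$ and $\dot\eta=0$. At a collision with normal $n$, incoming relative velocity $w$ and reduced mass $\mu$, the centre-of-mass parts are unchanged. With $R=1-2nn^T$, the relative parts obey [2]

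$$\xi_{12}^+=R\xi_{12}^-,\qquad \eta_{12}^+=R\eta_{12}^-+K,$$

$$K=-2[(w\cdot\delta n)n+(w\cdot n)\delta n],\qquad \sigma\,\delta n=\xi_{12}^--w\,\frac{n\cdot\xi^-_{12}}{n\cdot w}. \tag{3}$$

Thus $K$ is orthogonal to $w^+=Rw$, and $\xi_{12}^+$ equals $\sigma\delta n$ plus a multiple of $w^+$. We use the product $(\xi,\eta)=N^{-1}\,\mathrm{Re}\sum_j m_j\xi_j^*\cdot\eta_j$ and its norm $|\xi|$. Collisions preserve $|\xi|$, and $(\xi,\eta)$ never decreases [11].

Let $\mathcal E^u$ be the space of solutions for which $|\xi|$ stays bounded as $t\to-\infty$. It contains every Lyapunov vector with a positive exponent. A solution belongs to it exactly when $(\xi,\eta)\ge0$ at all times, and then $|\xi|$ is non-decreasing. Each value of $\xi(0)$ occurs in $\mathcal E^u$ exactly once. Uniqueness follows from this monotonicity. Existence follows by taking a limit point, as $t_0\to-\infty$, of solutions with $\eta(t_0)=0$.

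The free flights of a trajectory form a network in which four flights meet at each collision. Its low-density model is the *Boltzmann tree*. A flight is labelled by a species and a velocity, together written $v$, and has collision rate

$$\nu(v)=\sum_\beta X_\beta\int M_\beta(v_*)\,|v-v_*|\,dv_*\ \ge|v|,$$

where $M_\beta$ is the Maxwellian. Start from a marked point with an equilibrium label, and extend its flight forward and backward by independent exponential times of rate $\nu$. At each end draw a collision with the Boltzmann weight. Continue each of the three new flights independently in the same way. By detailed balance the tree is stationary under moving the mark, so mean values may be computed collision by collision or cluster by cluster (unimodularity [12]).

*Assumption (molecular chaos).* For each $r$, consider the flights within $r$ collisions of a typical ball at a given time. As $\sigma\to0$, the probability that they form a loop tends to zero, and the law of their labels and durations converges in total variation to that of the Boltzmann tree.

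This is the Stosszahlansatz written for finite collision histories. It says nothing about tangent vectors. Related statements have been proved [13], but we do not prove it in this form.

A *field* is a vector $\Phi\in\mathbb C^d$ depending on the tree as seen from the mark. Moving the mark defines it on all flights, and $D$ denotes its time derivative along them. We put $\langle\Phi,\Psi\rangle=\mathbb E[m\,\Phi^*\cdot\Psi]$, with norm $\|\Phi\|$. Two conditions at collisions will be used:

- A field is *rigid* if its four values at each collision have the form (1), with a common $u$ and $\tau$ that may depend on the collision.
- A field is *conserving* if $\sum m\Phi$ and $\sum m\,v\cdot\Phi$ are the same for the incoming and the outgoing pair.

Let $\mathcal Z$ and $\mathcal S$ be the square-integrable rigid and conserving fields, respectively, that are constant on flights. Let $\Pi$ be the orthogonal projection on $\mathcal S$, and put $Q(G)=\|\Pi G\|^2$. Define

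$$a=\frac{Q(v_xe_x)}{\bar m},\quad b=\frac{Q(v_xv)}{d},\quad c_T^2=\frac{Q(v_xe_y)}{\bar m},\quad g^2=\frac4{d\,\bar m},$$

and consider the equations

$$(z^2-c_T^2)u_\perp=0,\qquad \bar m(z^2-a)u_x+2iz\tau=0,\qquad d(z^2-b)\tau+2izu_x=0. \tag{4}$$

**Result I.** *Let $(z,u,\tau)$ solve (4) with $\mathrm{Re}\,z>0$. Let $\xi$ be the solution in $\mathcal E^u$ with $\xi_j(0)=\psi(v_j)e^{ikx_j}$. Then, for each fixed $kt\le0$,*

$$\lim_{L\to\infty}\ \limsup_{\sigma\to0}\ \mathbb E\,\Big|\xi(t)-\big\{e^{zkt}\,\psi(v_j(t))\,e^{ikx_j(t)}\big\}_j\Big|=0. \tag{5}$$

**Result II.** *We have $c_T>0$, and $a=c_T^2$ when $d=2$. Moreover*

$$\frac{g^2}4<a\le\frac1{\bar m},\qquad \frac{g^2}4<b\le\frac{d+2}d\sum_\alpha\frac{X_\alpha}{m_\alpha}. \tag{6}$$

*If the lightest species has mass $m$ and mole fraction $X$, then*

$$b\ge C_d\,X^3/m, \tag{7}$$

*where $C_d>0$ depends only on $d$. One may take $C_2=1/72$.*

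The origin of time is arbitrary, so (5) describes actual tangent vectors that grow as $e^{zkt}$ over any fixed number of periods. As in Refs. [8,9], we call $zk$ the exponent of the mode. Replacing $\Pi$ by the identity for unit-mass disks gives $z=0.978\pm0.676i$, the first approximation of Ref. [9].

We now draw the consequences for relation (2). The LP part of (4) gives $(z^2-a)(z^2-b)+g^2z^2=0$. By (6) it has two roots with positive real part,

$$z_\pm=\tfrac12\sqrt{(\sqrt a+\sqrt b)^2-g^2}\ \pm\ \tfrac12\sqrt{(\sqrt a-\sqrt b)^2-g^2}. \tag{8}$$

The amplitude ratio is $\tau/u_x=i\bar m(z-a/z)/2$. It differs for the two roots when they are distinct, because $z_+z_-=\sqrt{ab}>0$. Result I then fixes the behaviour of every sinusoidal modulation of (1).

For $T_{acf}$ we take the period of the auto-correlation function of $\sum_jm_jv_{jx}e^{-ikx_j}$. A Fourier component of the momentum also enters the argument of Ref. [5]. At long wavelength its frequency is $\omega_{acf}=ck$, with the adiabatic ideal-gas sound speed $c^2=(d+2)/(d\bar m)=(d+2)g^2/4$. For one species this standard value has been derived from Newton's equations [13].

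By (8), the LP modes oscillate exactly when $|\sqrt a-\sqrt b|<g$. In that case

$$\frac{T_{lya}}{T_{acf}}=\sqrt{\frac{d+2}{1-(\sqrt a-\sqrt b)^2/g^2}}\ . \tag{9}$$

The factor 2 in (2) is therefore the value of $\sqrt{d+2}$ in the plane. It is attained when $a=b$. This is also the condition for $z-a/z$ to be imaginary, that is, for the quarter-period lag between the two parts of a standing LP mode described in Ref. [5]. For one species, (6) gives $|\sqrt a-\sqrt b|<(\sqrt{d+2}-1)g/2$. Hence

$$2\le \frac{T_{lya}}{T_{acf}}<\frac4{\sqrt3}\quad(d=2),\qquad \sqrt5\le\frac{T_{lya}}{T_{acf}}<2.85\quad(d=3).$$

For disks the constants can be eliminated. Here $g=c$ and $a=c_T^2$. Evaluate the quartic $(z^2-z_+^2)(z^2-z_-^2)$ at $z^2=a$. With $\lambda_T=c_Tk$ and $s_\pm=z_\pm k$, this gives

$$\boxed{\ \omega_{acf}^2\,\lambda_T^2=(\lambda_T^2-s_+^2)(\lambda_T^2-s_-^2)\ } \tag{10}$$

for every mixture. When $s_\pm=\lambda_L\pm i\omega_{lya}$, it reads

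$$\omega_{acf}^2=4\omega_{lya}^2+\Big[\lambda_T-\frac{\lambda_L^2+\omega_{lya}^2}{\lambda_T}\Big]^2.$$

Relation (2) is what remains when the last term is dropped.

That term need not be small. By (6) and (7), $\sqrt b>\sqrt a+g$ whenever

$$\bar mX^3/m>(1+2/\sqrt d)^2/C_d. \tag{11}$$

**Under condition (11) both roots (8) are real, and the LP modes do not oscillate.** The four LP modes at $\pm k$ split into two pairs with different exponents, while $T_{acf}$ remains finite. For disks, $\bar mX^3/m\ge420$ suffices.

In an equimolar binary mixture of disks, the oscillation is thus absent for mass ratios of $6720$ and above. It is present for ratios between $1$ and $6.85$, where (6) gives $\sqrt b\le3g/2$. As $\bar mX^3/m\to\infty$ we have $z_+^2/b\to1$ and $z_-^2/a\to1$, so for disks the slower pair merges with the T modes.

We turn to the derivation of Result I. It combines the corrector method of stochastic homogenization [14] with an energy estimate of Prager–Synge type [15]. Four facts about the tree are needed.

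(i) *Sums over paths.* Put $W(v)=e^{mv^2/4}$. Let $W_1(v)$ be the mean sum of $W$ over the three flights met at one end of a flight labelled $v$. Energy conservation gives $W(v')/W(v)=W(v_*)/W(v_*')$, and likewise with the outgoing balls exchanged. For almost every $v_*$ and $n$, both outgoing speeds diverge with $|v|$. By dominated convergence, $W_1/W$ is bounded and tends to zero as $|v|\to\infty$.

Hence $pW_1\le W/2$ for any function $0\le p(v)\le2$ that is small enough on a large enough bounded set. The mean of $\sum_{\rm paths}\prod_e p(v_e)$, over paths of $\ell$ flights leaving the mark, is then $O(2^{-\ell})$.

Take first $p=1-e^{-\nu\delta}$ with $\delta$ small. This shows that no infinite path consists of flights shorter than $\delta$. The connected pieces of the tree inside a time slab of width $\delta$, which we call *clusters*, are therefore finite.

Take next $p=\mathbb E\,e^{(|v|-V)t_e/2}\le2\nu/(\nu+V)$, where $t_e$ is the flight duration and $V$ is large. This shows that $\sum_e(|v_e|-V)t_e$ is almost surely bounded above over paths from the mark. Let $x(P)$ be obtained by integrating $v_x$ along the tree, and let $\mathrm{dist}$ be the total duration of the connecting path. Then

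$$y(P)=\inf_{P'}\big[x(P')-x(P)+V\,\mathrm{dist}(P,P')\big]$$

is finite, non-positive and continuous at collisions. Since $x+y$ is $V$-Lipschitz, the velocity $\tilde v=v_x+Dy$ satisfies $|\tilde v|\le V$.

(ii) *The space $\mathcal Z$ consists of the fields (1) with constant $u$ and $\tau$.* Let $\mathcal U_t$ carry a field from time $-t$ to time $0$ by the reflections $R$ alone. It is an isometry, because $\sum m|\Phi|^2$ is conserved on each cluster. Every $\Phi\in\mathcal Z$ satisfies $\Phi=\mathcal U_t\Phi$.

Let $\Phi_t$ be the conditional mean of $\Phi$, given the part of the tree that can be reached from the mark within the window $(-t,t)$. Then $\|\Phi-\mathcal U_t\Phi_t\|=\|\Phi-\Phi_t\|\to0$. The field $\mathcal U_t\Phi_t$ depends only on the subtree on the past side of the mark, so the same is true of $\Phi$. By time reversal, $\Phi$ also depends only on the future side. The two sides are independent given the label, so $\Phi=\Phi(v)$.

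Rigidity now says that $\Phi(v)-\Phi(v_*)=\tau(v,v_*)(v-v_*)$. Adding this relation around a non-degenerate triangle of velocities shows that $\tau$ is almost everywhere constant.

(iii) *Correctors.* Call a field a *test field* if it is bounded, has a bounded derivative, and vanishes above some speed. The rigid and conserving conditions are each other's annihilators under the boundary form $\sum_{\rm out}m\Phi\cdot\Psi-\sum_{\rm in}m\Phi\cdot\Psi$.

Use test fields concentrated inside one flight or around one collision. They show that a field orthogonal to $D\chi$ for all rigid test fields $\chi$ lies in $\mathcal S$. Likewise, a field orthogonal to $D\chi'$ for all conserving test fields $\chi'$ lies in $\mathcal Z$. Every element of $\mathcal S^\perp$ is thus a limit of such $D\chi$, and every element of $\mathcal Z^\perp$ is a limit of such $D\chi'$.

(iv) *Localization.* Let $\Phi$ be rigid or conserving, and put $D_k=D+ikv_x$. Suppose $\Phi$ and $D_k\Phi$ are dominated by a square-integrable function that is constant on flights. Choose tent functions $h_l(t)$ with $\sum_l h_l=1$, each supported on a slab of width $\delta$, with a uniformly random time origin. The field $h_l\Phi$ vanishes at the ends of each cluster. For $k=0$, integration by parts on clusters therefore gives

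$$\langle D\Phi,\varphi\rangle=0\qquad(\Phi\text{ rigid},\ \varphi\in\mathcal S). \tag{12}$$

On each cluster of slab $l$, replace $\Phi$ by its conditional mean given the flights within $r$ collisions of that cluster. Use zero instead in any of three cases:

- the cluster has more than $r$ collisions;
- it has a collision with $|w\cdot n|<1/r$;
- the conditional mean of the dominating function exceeds $r$ on one of its flights.

Call the result $\Phi_l^r$, and put $\Phi^r=\sum_l h_l\Phi_l^r$. Conditional averaging commutes with $D_k$. It also preserves the collision conditions, which are linear with coefficients fixed by the cluster. Martingale convergence and $\sum_l \dot h_l=0$ give $\Phi^r\to\Phi$ and $D_k\Phi^r\to D_k\Phi$ in norm as $r\to\infty$.

With these facts we construct an approximate mode. Put $G=(z+iv_x)\psi$ and $\varphi=\Pi G$. Reflections of the coordinate axes commute with $\Pi$. The projections of $v_xe_x$, $v_xv$ and $v_xe_y$ have different parities and are therefore orthogonal. Also $\mathcal Z\subset\mathcal S$, $\|e_x\|^2=\bar m$, $\|v\|^2=d$ and $\langle e_x,v_xv\rangle=1$. It follows that (4) is precisely the condition

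$$\langle(z^*-iv_x)\psi',\varphi\rangle=0\qquad\text{for all }\psi'\in\mathcal Z.$$

Apply (12) to $\max(y,-J)\,\psi'$ and let $J\to\infty$. This gives $\langle(Dy)\psi',\varphi\rangle=0$. Consequently $(z+i\tilde v)\varphi\in\mathcal Z^\perp$; this field is square-integrable because $\tilde v$ is bounded.

Fix $\epsilon>0$. By (iii) there are a rigid test field $\chi$ and a conserving test field $\chi'$ with

$$\|G+D\chi-\varphi\|<\epsilon,\qquad\|(z+i\tilde v)\varphi+D\chi'\|<\epsilon.$$

The field $\Phi=\psi+k\chi$ is rigid, and $\Psi=ke^{iky}(\varphi+k\chi')$ is conserving. Direct differentiation gives

$$(zk+D_k)\Phi-\Psi=k\,[G+D\chi-e^{iky}\varphi]+k^2[(z+iv_x)\chi-e^{iky}\chi'],$$

$$(zk+D_k)\Psi=k^2e^{iky}\,[(z+i\tilde v)\varphi+D\chi'+k(z+i\tilde v)\chi'].$$

For small $k$ their norms are below $2\epsilon k$ and $2\epsilon k^2$. At such a $k$, use (iv) to choose $r$ so that these bounds persist for $\Phi^r$ and $\Psi^r$, and so that $\|\Phi^r-\psi\|<\epsilon$.

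We next transfer these fields to the real trajectory. On each cluster whose $r$-neighbourhood has no loop, place $h_l\Phi^r_le^{zkt+ikx^\circ}$ and $h_l\Psi^r_le^{zkt+ikx^\circ}$. On the other clusters place zero. Here $x^\circ$ is the $x$ coordinate continued from one point of the cluster by free flights, ignoring the offsets $\sigma n$. It has a single value at each collision and differs from the true coordinate by $O(r\sigma)$.

Sum over $l$, and multiply by a cutoff rising linearly from $0$ at $kt=-A$ to $1$ at $kt=1-A$. The resulting $\tilde\xi$ is exactly rigid, and $\tilde\eta$ is exactly conserving. Define the residuals along flights, and their norm, by

$$\rho_1=\dot{\tilde\xi}-\tilde\eta,\qquad\rho_2=\dot{\tilde\eta},\qquad[\rho]^2=k\int_{-A/k}^0|\rho|^2dt.$$

Up to $O(\sigma)$, the size of each residual on a ball is a bounded function of a finite collision neighbourhood. Molecular chaos therefore gives

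$$\limsup_{\sigma\to0}\ \mathbb E\Big(\frac{[\rho_1]}k+\frac{[\rho_2]}{k^2}\Big)\le C\big(\epsilon+e^{-A\,\mathrm{Re}\,z}\big), \tag{13}$$

with $C$ independent of $\epsilon$, $A$ and $k$.

It remains to compare this approximation with a true solution. Let $(\xi,\eta)\in\mathcal E^u$ have $\xi(0)=\tilde\xi(0)$, and put $\Delta\xi=\xi-\tilde\xi$ and $\Delta\eta=\eta-\tilde\eta$. Rigidity makes $\tilde\xi$ obey the reflection law, with $\tilde\xi_{12}^+$ parallel to $w^+$. Conservation makes $\tilde K=\tilde\eta^+_{12}-R\tilde\eta^-_{12}$ orthogonal to $w^+$. By (3), the jump of $(\Delta\xi,\Delta\eta)$ at a collision is

$$\frac{\mu\sigma}N\Big(2|w\cdot n|\,|\delta n|^2-\mathrm{Re}\,\delta n^*\cdot\tilde K\Big)\ \ge\ -\frac{\mu\sigma|\tilde K|^2}{8N|w\cdot n|}.$$

Only $O(N)$ collisions have $\tilde K\ne0$. At these, $\tilde K$ is bounded and $|w\cdot n|\ge1/r$. The jumps therefore sum to at least $-O(\sigma)$.

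Between collisions the derivative of $(\Delta\xi,\Delta\eta)$ is $|\Delta\eta|^2-(\rho_1,\Delta\eta)-(\Delta\xi,\rho_2)$. The product itself vanishes at $t=0$, and it equals $(\xi,\eta)\ge0$ at $t=-A/k$. Integrating this derivative, and also $\Delta\dot\xi=\Delta\eta-\rho_1$, we find

$$[\Delta\eta]^2\le[\rho_1][\Delta\eta]+\sqrt A\,[\rho_2]\sup|\Delta\xi|+O(\sigma),\qquad \sup|\Delta\xi|\le\frac{\sqrt A}k\big([\Delta\eta]+[\rho_1]\big).$$

Together these give

$$\sup|\Delta\xi|\le2\sqrt A\,\Big(\frac{[\rho_1]}k+A\frac{[\rho_2]}{k^2}\Big)+O(\sqrt\sigma).$$

By (13), the mean of the right side is at most of order $A^{3/2}(\epsilon+e^{-A\,\mathrm{Re}\,z})$ as $\sigma\to0$. For $kt\ge1-A$, the vector $\tilde\xi(t)$ lies within $O(\epsilon)$ of the plane wave in (5), in the mean. Replacing $\tilde\xi(0)$ by the exact plane wave also changes $\xi(t)$ by only $O(\epsilon)$, since $|\xi|$ is non-decreasing on $\mathcal E^u$. Choosing first $A$ large and then $\epsilon$ small proves Result I.

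For Result II we need explicit elements of $\mathcal S$, in the spirit of finite-energy flows on trees [16]. The idea is to drive them with the fluctuations of the flight durations, which are independent of all velocities.

Put $\theta_e=\nu(v_e)t_e-1$. Given all labels, these variables are independent. They have mean $0$ and variance $1$, except on the marked flight. That flight is the sum of two exponential times, so there $\mathbb E\theta=1$ and $\mathbb E\theta^2=3$. Let $\hat w=w/|w|$, and define the positive definite matrix

$$\Gamma(v)=\mathbb E\big[(\mu/m)(1-\hat w\hat w^T)\,\big|\,v\big],$$

where the mean is over the collision at either end of the flight. We claim that any real $f(v)$ with $mff^T\le\Gamma$ gives, for every square-integrable $G(v)$,

$$Q(G)\ge\frac{|\langle f,G\rangle|^2}{2d+\|f\|^2}. \tag{14}$$

To see this, let $\mathsf T$ map an incoming pair of vectors to an outgoing pair as follows. It keeps the centre-of-mass part, and sends the relative part $\eta_{12}$ to $\hat w^+(\hat w\cdot\eta_{12})$. This map satisfies the conserving condition. In the variables $\sqrt m\,\eta$, the matrix $\mathsf T\mathsf T^T$ is a projection. Its diagonal block for a ball of mass $m$ is $1-(\mu/m)(1-\hat w^+\hat w^{+T})$.

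Define $U$ on outgoing flights by applying $\mathsf T$ to the incoming values of $U+\theta f$, starting from $U=0$ at a finite depth in the past. The two inputs at a collision are centred and independent, given its labels. Induction on the depth gives

$$\mathbb E[mUU^T\,|\,v]\le1-\Gamma(v).$$

Indeed, adding $\theta f$ raises this covariance to at most $1$, and applying $\mathsf T$ and averaging over the collision returns it to at most $1-\Gamma$. Contributions from different depths are orthogonal, so $U$ converges in norm as the depth grows. Define $U'$ in the same way with time reversed.

At each collision, the values $U+\theta f$ on the incoming flights balance $U$ on the outgoing ones. Similarly, $U'$ on the incoming flights balances $U'+\theta f$ on the outgoing ones. Hence $\varphi_f=\theta f+U+U'$ belongs to $\mathcal S$. Given the marked label, its three terms are independent, and the last two are centred. Therefore

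$$\langle\varphi_f,G\rangle=\langle f,G\rangle,\qquad\|\varphi_f\|^2\le3\|f\|^2+2(d-\|f\|^2),$$

and (14) follows from the Cauchy–Schwarz inequality. Since $\Gamma>0$, it shows in particular that $Q(G)>0$ for every nonzero $G(v)$.

The space $\mathcal S$ contains the constants, the field $v$, and $\Omega v$ for every antisymmetric matrix $\Omega$. For traceless symmetric $B$, isotropy and (14) give $Q(Bv)=\kappa\,\mathrm{tr}B^2$ with $0<\kappa\le1$. Splitting $v_xe_x$ and $v_xe_y$ into these parts yields

$$\bar ma=\frac{1+(d-1)\kappa}d,\qquad\bar mc_T^2=\frac{1+\kappa}2.$$

These coincide for $d=2$. Similarly,

$$d\,b=\frac1{\bar m}+Q\Big(v_xv-\frac{e_x}{\bar m}\Big)>\frac1{\bar m},\qquad d\,b\le\|v_xv\|^2=(d+2)\sum_\alpha\frac{X_\alpha}{m_\alpha}.$$

This proves (6).

To prove (7), consider the lightest species and write $p=\sqrt m\,v$. Then $\sqrt m\,\nu\le\sqrt{p^2+d}$. By symmetry, $\hat v=v/|v|$ is an eigenvector of $\Gamma$. Keep only collisions within this species, for which $\mu/m=1/2$. Let $p_{*\perp}$ be the part of the standard Gaussian vector $p_*$ perpendicular to $p$. Jensen's inequality with weight $|p_{*\perp}|^2$ gives

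$$\hat v\cdot\Gamma\hat v\ \ge\ \frac{X}{2\sqrt{p^2+d}}\ \mathbb E\frac{|p_{*\perp}|^2}{|p-p_*|}\ \ge\ \frac{X(d-1)}{2\sqrt{(p^2+d)(p^2+d+2)}}\ \ge\ \frac{X(d-1)}{2(p^2+d+1)}.$$

We may therefore take $f=0$ on the other species and, on this one,

$$f=\mathrm{sgn}(v_x)\,\hat v\,\sqrt{\frac{X(d-1)}{2m(p^2+d+1)}}\ .$$

Then

$$\|f\|^2\le\frac{d-1}{2(d+1)},\qquad\langle f,v_xv\rangle=\sqrt{\frac{(d-1)X^3}{2m}}\ \mathbb E\frac{|p||p_x|}{\sqrt{p^2+d+1}},$$

and (14) gives (7).

For $d=2$ the last mean equals $(2/\pi)\,\mathbb E[p^2/\sqrt{p^2+3}]$. Since $\mathbb Ep^2=2$ and $\mathbb Ep^4=8$, Jensen's inequality with weight $p^2$ bounds it below by $4/(\pi\sqrt7)$. Thus

$$b\ge\frac12\cdot\frac6{25}\cdot\frac{8X^3}{7\pi^2m}>\frac{X^3}{72\,m},$$

which completes the proof of Result II.

In conclusion, we have derived the Lyapunov modes of a dilute hard-ball gas from molecular chaos of the reference trajectory alone. The factor 2 between the periods is a lower bound for disks. It is excluded for spheres, and in mixtures of sufficiently different masses there is no mode period at all. For disks, the connection between the modes and the measurable sound frequency nevertheless survives in the exact form (10).

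The derivation does not cover finite density or the single-file channel of Ref. [5]. It follows the modes for an arbitrary fixed number of periods, and does not control the limit $t\to\infty$ at fixed $N$. We have bounded $a$ and $b$ but not evaluated them, and the threshold (11) is probably far from sharp. Simulations of binary mixtures could locate it and test (10) on both sides.

---

[1] P. Gaspard, *Chaos, Scattering and Statistical Mechanics* (Cambridge University Press, 1998).

[2] Ch. Dellago, H. A. Posch and W. G. Hoover, Phys. Rev. E **53**, 1485 (1996).

[3] H. A. Posch and R. Hirschl, in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, 2000), p. 279.

[4] J.-P. Eckmann, C. Forster, H. A. Posch and E. Zabey, J. Stat. Phys. **118**, 813 (2005).

[5] T. Taniguchi and G. P. Morriss, Phys. Rev. Lett. **94**, 154101 (2005), arXiv:nlin/0404052; Phys. Rev. E **71**, 016218 (2005).

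[6] T. Taniguchi and G. P. Morriss, arXiv:nlin/0509046.

[7] J.-P. Eckmann and O. Gat, J. Stat. Phys. **98**, 775 (2000).

[8] S. McNamara and M. Mareschal, Phys. Rev. E **64**, 051103 (2001); M. Mareschal and S. McNamara, Physica D **187**, 311 (2004).

[9] A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 016207 (2004).

[10] D. J. Robinson and G. P. Morriss, J. Stat. Phys. **131**, 1 (2008); T. Chung, D. Truant and G. P. Morriss, arXiv:0904.1286.

[11] Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. **42**, 181 (1987); M. Wojtkowski, Commun. Math. Phys. **105**, 391 (1986).

[12] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).

[13] T. Bodineau, I. Gallagher and L. Saint-Raymond, Ann. PDE **3**, 2 (2017); T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, arXiv:2012.03813 and arXiv:2210.11812; Y. Deng, Z. Hani and X. Ma, arXiv:2408.07818.

[14] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994); V. V. Zhikov and A. L. Pyatnitskii, Izv. Math. **70**, 19 (2006).

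[15] W. Prager and J. L. Synge, Q. Appl. Math. **5**, 241 (1947).

[16] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).
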